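\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\integer}{\mathbb Z}
\newcommand{\complex}{\mathbb C}
\newcommand{\df}{\dot{\mathcal F}}
\newcommand{\dfp}{\dot{\mathcal F}^{s}_{p,q}(Z)}
\newcommand{\dmp}{\dot M^{s}_{p,q}(Z)}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Triebel-Lizorkin spaces via local infima]{Triebel-Lizorkin spaces on metric spaces via local infima of gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bonk, Saksman and Soto that characterizes the Haj\l asz-Triebel-Lizorkin spaces of a doubling metric measure space by means of a hyperbolic filling. The proof rests on a telescoping inequality in which a Haj\l asz gradient is replaced by its infima over balls, and it uses no Sobolev embedding theorem. The same inequality gives the quasisymmetric invariance of these spaces directly. We also shorten the proof of their complex interpolation formula.
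\end{abstract}

\maketitle

\section{Introduction}

The homogeneous Triebel-Lizorkin spaces of smoothness $0<s<1$ have two natural counterparts on a doubling metric measure space $Z$. The space $\dmp$ of Koskela, Yang and Zhou \cite{KYZ} is defined by pointwise inequalities of Haj\l asz type. The space $\dfp$ of Bonk, Saksman and Soto \cite{BSS} is defined by differences of averages over neighboring balls, that is, by a discrete derivative on a hyperbolic filling of $Z$ in the sense of \cite{BP}. The central result of \cite{BSS}, Proposition 3.1 there, states that
\begin{equation}\label{eq:main}
 \dfp=\dmp\quad\text{for}\quad 0<s\le1,\quad \tfrac{Q}{Q+s}<p<\infty,\quad \tfrac{Q}{Q+s}<q\le\infty,
\end{equation}
where $Q$ is the doubling exponent. The two main applications of the filling in that paper are the quasisymmetric invariance of $\df^s_{Q/s,q}$, first established in \cite{KYZ}, and a complex interpolation formula \cite[Theorems 5.2 and 6.2]{BSS}. Here we prove all three results in their full range, for bounded and unbounded $Z$.

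The hard half of \eqref{eq:main} is the inclusion $\dmp\subset\dfp$, because for $p\le 1$ or $q\le1$ one has to control averages of a function by averages of a power $r<1$ of its gradient. In \cite{BSS} this step is quoted from a Poincar\'e inequality \cite[Lemma 2.3]{KYZ}. That inequality depends on Haj\l asz's embedding theorem \cite[Theorem 8.7]{H}, whose proof is a rather delicate induction over level sets; see \cite{AGH} for a detailed account. The characterizations by mean oscillation in \cite{GKZ} and the Besov version in \cite{So} take the same route.

Our idea is the following. Suppose that $|f(\xi)-f(\eta)|\le h_n(\xi)+h_n(\eta)$ whenever $d(\xi,\eta)<2^{-n}$. Approach $\xi$ through points at which $h_n$ is nearly as small as possible in a ball of radius about $2^{-n}$ around $\xi$. Telescoping shows that $f$ is controlled by the \emph{infima} of the $h_n$ over these balls (Lemma \ref{le:chain}). An infimum is bounded by an $L^r$-average for every $r>0$, and this gives \eqref{eq:main}. It is also bounded by the infimum over any subset, so we may ignore the part of a ball where the Jacobian of a quasisymmetric map is small. This gives the invariance. We thereby dispense with the embedding theorem, with the trace theory and the summation operator of \cite[Section 2]{BSS}, and with the extension of quasisymmetric maps to the fillings.

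Several ingredients have predecessors. Chains through points where the gradient is small occur in Haj\l asz's proof, where they are indexed by the size of the gradient and not by scale. The closest relative of Lemma \ref{le:chain} known to us is the telescoping of medians in \cite[Lemma 2.3]{GKZ}, and that paper also uses tail sums of gradients. Passing to large subsets of balls by means of a maximal function is a device of Frazier and Jawerth \cite[Proposition 2.7]{FJ}. For the easy half of \eqref{eq:main} we follow \cite{BSS}. For interpolation we keep the plan and the operators of \cite{BSS}; only the estimates become shorter.

Apart from textbook material we use the Fefferman-Stein maximal theorem. The invariance also needs the reverse H\"older inequality for the Jacobian, and the interpolation needs the completeness of the space of admissible analytic functions. These facts are stated below, and all of them underlie \cite{BSS} as well.

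Section \ref{se:definitions} contains the definitions and the telescoping lemma. We prove \eqref{eq:main} in Section \ref{se:equivalence}. Sections \ref{se:invariance} and \ref{se:interpolation} treat invariance and interpolation.

Balls $B(\xi,t)$ are open, $\lambda B(\xi,t):=B(\xi,\lambda t)$, and $\fint$ denotes a mean value. Functions in $L^1_{\rm loc}(Z)$ are integrable on every ball. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the exponents and on the constants in the hypotheses, and $a\approx b$ if $a\lesssim b\lesssim a$.

\section{Definitions and basic results}\label{se:definitions}

Throughout, $\mu$ is a Borel regular measure on a metric space $(Z,d)$, balls have positive and finite measure, and for some $C,Q>0$,
\begin{equation}\label{eq:doubling}
 \mu(\lambda B)\le C\lambda^Q\mu(B)\qquad\text{for all balls $B$ and all $\lambda\ge1$.}
\end{equation}

For $n\in\integer$ let $\{\xi_x\}_{x\in X_n}$ be a maximal $2^{-n-1}$-separated subset of $Z$, and put $B(x):=B(\xi_x,2^{-n})$ and $|x|:=n$. If $Z$ is bounded, we normalize $\diam Z=1$, and for $n\le0$ we instead let $X_n$ consist of one vertex $x$ with $B(x):=Z$. (In this case \cite{BSS} omits the negative levels, which contribute nothing to the quasi-norm below.) The \emph{hyperbolic filling} is the graph on $X:=\bigsqcup_nX_n$ in which distinct vertices are neighbors, $x\sim y$, if $||x|-|y||\le1$ and $B(x)\cap B(y)\ne\emptyset$. Maximality and \eqref{eq:doubling} give the following properties.
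\begin{enumerate}
\item[(F1)] The vertex degrees and the overlap of the balls $B(x)$, $x\in X_n$, are bounded uniformly in $n$.
\item[(F2)] Every ball of radius $2^{-n-1}$ lies in some $B(x)$ with $x\in X_n$.
\item[(F3)] If $\xi\in B(x)$, then $B(x)\subset B(\xi,2^{1-|x|})$, and these two sets have comparable measures.
\end{enumerate}
For $f\in L^1_{\rm loc}(Z)$ put
\[
 Pf(x):=\fint_{B(x)}f\,d\mu,\qquad |d(Pf)|(x):=\Big(\sum_{y\sim x}|Pf(y)-Pf(x)|^2\Big)^{1/2}.
\]

\begin{definition}
Let $0<s,p<\infty$ and $0<q\le\infty$.

(i) The space $\dfp$ consists of the $f\in L^1_{\rm loc}(Z)$ with
\[
 \|f\|_{\dfp}:=\Big\|\,\big\|\big(2^{|x|s}|d(Pf)|(x)\chi_{B(x)}\big)_{x\in X}\big\|_{\ell^q}\Big\|_{L^p}<\infty.
\]

(ii) A \emph{fractional $s$-gradient} of a measurable $f\colon Z\to\complex$ is a sequence $(g_k)_{k\in\integer}$ of measurable functions $g_k\ge0$ such that, for $\xi,\eta$ outside a null set,
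\[
 |f(\xi)-f(\eta)|\le d(\xi,\eta)^s\big(g_k(\xi)+g_k(\eta)\big)\quad\text{if } 2^{-k-1}\le d(\xi,\eta)<2^{-k}.
\]
The space $\dmp$ consists of the $f$ for which the infimum $\|f\|_{\dmp}$ of $\big\|\|(g_k)\|_{\ell^q}\big\|_{L^p}$ over such sequences is finite.

Both spaces are taken modulo constants.
\end{definition}

For a sequence $h=(h_n)_{n\in\integer}$ of measurable functions we write
\[
 \|h\|_{s,p,q}:=\big\|\,\|(2^{ns}h_n)_n\|_{\ell^q}\big\|_{L^p}.
\]
If this is finite, then $h_n\to0$ almost everywhere as $n\to\infty$. By (F1),
\begin{equation}\label{eq:D}
 \|f\|_{\dfp}\approx\|(D_nf)_n\|_{s,p,q},\quad\text{where}\quad D_nf:=\max_{x\in X_n}|d(Pf)|(x)\chi_{B(x)}.
\end{equation}
Since $\|\cdot\|_{\ell^q}^{\min(1,q)}$ is subadditive and shift invariant, for $\epsilon>0$ we have
\begin{equation}\label{eq:young}
 \Big\|\Big(\sum_n2^{-\epsilon|n-k|}a_n\Big)_k\Big\|_{\ell^q}\lesssim\|(a_n)_n\|_{\ell^q}.
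\end{equation}
In particular,
\begin{equation}\label{eq:tails}
 \Big\|\Big(\sum_{n\ge k-1}h_n\Big)_k\Big\|_{s,p,q}\lesssim\|h\|_{s,p,q}.
\end{equation}

For $g\ge0$ let $\M_rg(\xi):=\sup_{B\ni\xi}(\fint_Bg^r\,d\mu)^{1/r}$. The Fefferman-Stein theorem \cite[Theorem 1.2]{GLY} states that for every countable family $(g_i)$,
\begin{equation}\label{eq:FS}
 \big\|\|(\M_rg_i)_i\|_{\ell^q}\big\|_{L^p}\lesssim\big\|\|(g_i)_i\|_{\ell^q}\big\|_{L^p}\qquad\text{if }0<r<\min(p,q).
\end{equation}
Directly from the definition of $\M_r$, if $A$ is a measurable subset of a ball $B$ and $\mu(A)\ge c\mu(B)$, then
\begin{equation}\label{eq:inf}
 \inf_Ag\le c^{-1/r}\M_rg(\xi)\qquad\text{for all }\xi\in B.
\end{equation}

It is convenient to work with a monotone form of gradients.

\begin{definition}
A \emph{majorant} of $f\colon Z\to\complex$ is a sequence of functions $h_n\colon Z\to[0,\infty]$, $n\in\integer$, not necessarily measurable, such that $h_{n+1}\le h_n$ and
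\[
 |f(\xi)-f(\eta)|\le h_n(\xi)+h_n(\eta)\qquad\text{for all $\xi,\eta\in Z$ with }d(\xi,\eta)<2^{-n}.
\]
\end{definition}

For measurable $f$ we have
\begin{equation}\label{eq:majorant}
 \|f\|_{\dmp}\approx\inf\big\{\|h\|_{s,p,q}: h\text{ is a Borel majorant of }f\big\}.
\end{equation}
Indeed, a Borel majorant gives the gradient $g_k=2^{(k+1)s}h_k$. Conversely, given a gradient, set the $g_j$ equal to $\infty$ on a suitable Borel null set that contains the exceptional set. Then $h_n=\sum_{j\ge n}2^{-js}g_j$ is a Borel majorant, and \eqref{eq:tails} bounds its quasi-norm.

\begin{lemma}\label{le:chain}
Let $h$ be a majorant of $f$, and put
\[
 m_n(\xi):=\inf_{B(\xi,2^{-n-2})}h_n.
\]
If $d(\xi,\eta)<2^{-k}$, and $h_n(\xi)\to0$ and $h_n(\eta)\to0$ as $n\to\infty$, then
\begin{equation}\label{eq:chain}
 |f(\xi)-f(\eta)|\le2\sum_{n\ge k-1}\big(m_n(\xi)+m_n(\eta)\big).
\end{equation}
Consequently, if $f$ is measurable and $h_n\to0$ almost everywhere, then $\|f\|_{\dmp}\lesssim\|(m_n)_n\|_{s,p,q}$.
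\end{lemma}

\begin{proof}
Let $\epsilon>0$. Choose $\xi_n\in B(\xi,2^{-n-2})$ with $h_n(\xi_n)\le m_n(\xi)+\epsilon2^{-n}$, and choose $\eta_n$ in the same way. Then $f(\xi_n)\to f(\xi)$, because
\[
 |f(\xi)-f(\xi_n)|\le h_n(\xi)+h_n(\xi_n)\le2h_n(\xi)+\epsilon2^{-n}.
\]
As $d(\xi_n,\xi_{n+1})<2^{-n-1}$ and $h_{n+1}\le h_n$, we have
\[
 |f(\xi_n)-f(\xi_{n+1})|\le h_n(\xi_n)+h_{n+1}(\xi_{n+1}).
\]
The same statements hold for the $\eta_n$. Finally $d(\xi_{k-1},\eta_{k-1})<2^{-k+1}$, so
\[
 |f(\xi_{k-1})-f(\eta_{k-1})|\le h_{k-1}(\xi_{k-1})+h_{k-1}(\eta_{k-1}).
\]
Adding these estimates along the two chains and letting $\epsilon\to0$ gives \eqref{eq:chain}.

Each set $\{m_n<\lambda\}$ is a union of open balls, so $m_n$ is a Borel function. The last claim now follows from \eqref{eq:majorant} and \eqref{eq:tails}, since the functions $2\sum_{n\ge k-1}m_n$, set equal to $\infty$ on a Borel null set, form a majorant.
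\end{proof}

\section{Equivalence of definitions}\label{se:equivalence}

We now prove \eqref{eq:main}. As in \cite{GKZ}, the restriction $s\le1$ is not needed.

\begin{theorem}\label{th:main}
Let $0<s<\infty$, $Q/(Q+s)<p<\infty$ and $Q/(Q+s)<q\le\infty$. Then $\dfp=\dmp$, with equivalent quasi-norms.
\end{theorem}

\begin{proof}
Let $f\in\dmp$, let $h$ be a Borel majorant with $\|h\|_{s,p,q}<\infty$, and define $m_n$ as in Lemma \ref{le:chain}. Fix $r$ with $Q/(Q+s)<r<\min(1,p,q)$, so that $\alpha:=Q(1-r)/r<s$.

Consider a ball $B=B(\xi,2^{-k-1})$ and an integer $n\ge k-1$. For $\eta\in B$ we have $B(\eta,2^{-n-2})\subset2B\subset B(\eta,2^{1-k})$. Hence \eqref{eq:doubling} gives
\begin{equation}\label{eq:sup}
 m_n(\eta)^r\le\fint_{B(\eta,2^{-n-2})}h_n^r\,d\mu\lesssim2^{(n-k)Q}\fint_{2B}h_n^r\,d\mu.
\end{equation}
Since also $m_n\le h_n$, it follows that
\[
 \fint_Bm_n\,d\mu\le\big(\sup_Bm_n\big)^{1-r}\fint_Bh_n^r\,d\mu\lesssim2^{(n-k)\alpha}\M_rh_n(\xi).
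\]
Averaging \eqref{eq:chain} over $B\times B$, we obtain
\begin{equation}\label{eq:osc}
 \fint_B\fint_B|f(\eta)-f(\zeta)|\,d\mu(\eta)\,d\mu(\zeta)\lesssim w_k(\xi):=\sum_{n\ge k-1}2^{(n-k)\alpha}\M_rh_n(\xi).
\end{equation}
Now $2^{ks}w_k=\sum_{n\ge k-1}2^{-(n-k)(s-\alpha)}\M_r(2^{ns}h_n)$, so \eqref{eq:young} and \eqref{eq:FS} yield
\[
 \|(w_k)_k\|_{s,p,q}\lesssim\|h\|_{s,p,q}.
\]
In particular all $w_k$ are finite at some point $\xi$, and \eqref{eq:osc} shows that $f\in L^1_{\rm loc}(Z)$. If $x\in X_n$, $\xi\in B(x)$ and $y\sim x$, then by (F3) both $B(x)$ and $B(y)$ lie in $B(\xi,2^{3-n})$ and have measure comparable to it. Thus \eqref{eq:osc} and (F1) give $D_nf\lesssim w_{n-4}$. By \eqref{eq:D} and \eqref{eq:majorant} we conclude that $\|f\|_{\dfp}\lesssim\|f\|_{\dmp}$.

Conversely, let $f\in\dfp$, and let $\xi,\eta$ be Lebesgue points of $f$ with $d(\xi,\eta)<2^{-k}$. By (F2) there is $x_{k-1}\in X_{k-1}$ whose ball contains both points. For $n\ge k$ choose $x_n\in X_n$ with $\xi\in B(x_n)$. Then $x_n\sim x_{n+1}$, and $Pf(x_n)\to f(\xi)$ by (F3). Therefore
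\[
 |f(\xi)-Pf(x_{k-1})|\le h_k(\xi):=\sum_{n\ge k-1}D_nf(\xi),
\]
and likewise for $\eta$. So $h$, set equal to $\infty$ on a Borel null set, is a majorant of $f$. Now \eqref{eq:majorant}, \eqref{eq:tails} and \eqref{eq:D} give $\|f\|_{\dmp}\lesssim\|f\|_{\dfp}$.
\end{proof}

\begin{remark}
Lemma \ref{le:chain} also recovers the sharp subcritical inequality on which the earlier proofs rely. Suppose that $|f(\xi)-f(\eta)|\le d(\xi,\eta)^s(g(\xi)+g(\eta))$ and $0<p<Q/s$. Let $B$ be as above, and suppose that $a:=(\fint_{2B}g^p\,d\mu)^{1/p}$ is finite. Take $h_n=2^{-ns}g$ and use \eqref{eq:sup} with $p$ in place of $r$. Splitting the sum where the two bounds cross, as in Hedberg's argument \cite{He}, we find on $B$ that
\[
 \sum_{n\ge k-1}m_n\lesssim\sum_{n\ge k-1}2^{-ns}\min\big(g,\,2^{(n-k)Q/p}a\big)\lesssim2^{-ks}a^{sp/Q}g^{1-sp/Q}.
\]
With $p^*=Qp/(Q-sp)$, inequality \eqref{eq:chain} then gives
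\[
 \inf_{c\in\complex}\Big(\fint_B|f-c|^{p^*}d\mu\Big)^{1/p^*}\lesssim2^{-ks}a.
\]
For recent work on the critical exponent see \cite{ADH}; we have not compared its method with ours.
\end{remark}

\section{Quasisymmetric invariance}\label{se:invariance}

We adopt the hypotheses of \cite[Section 5]{BSS}. The spaces $(Z,d,\mu)$ and $(Z',d',\mu')$ are locally compact and Ahlfors $Q$-regular with $Q>1$, and $Z$ is complete and supports a weak $(1,Q)$-Poincar\'e inequality. The homeomorphism $\varphi\colon Z\to Z'$ is quasisymmetric: for some increasing homeomorphism $\rho$ of $[0,\infty)$,
\[
 d(\xi,\eta)\le t\,d(\xi,\zeta)\quad\Longrightarrow\quad d'(\varphi(\xi),\varphi(\eta))\le\rho(t)\,d'(\varphi(\xi),\varphi(\zeta)).
\]
By \cite[Theorem 7.11]{HK} combined with \cite{KZ}, there are a Borel function $J\colon Z\to[0,\infty)$ and an exponent $\tau>1$ such that
\begin{equation}\label{eq:RH}
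 \mu'(\varphi(A))=\int_AJ\,d\mu\qquad\text{and}\qquad\Big(\fint_BJ^\tau\,d\mu\Big)^{1/\tau}\lesssim\fint_BJ\,d\mu
\end{equation}
for all Borel sets $A$ and all balls $B$. This is our only use of the Poincar\'e inequality.

\begin{lemma}\label{le:good}
There are $c,\Lambda>0$ such that each ball $B=B(\xi,t)$ in $Z$ contains a Borel set $A_B$ with $\mu(A_B)\ge c\mu(B)$ and
\[
 \diam\varphi(5B)\le\Lambda\,t\,J(\eta)^{1/Q}\qquad\text{for all }\eta\in A_B.
\]
Moreover, $J>0$ almost everywhere.
\end{lemma}

\begin{proof}
Let $J_B:=\fint_BJ\,d\mu\in(0,\infty)$ and $A_B:=\{\eta\in B:J(\eta)\ge J_B/2\}$. By H\"older's inequality and \eqref{eq:RH},
\[
 \frac{J_B}2\le\frac1{\mu(B)}\int_{A_B}J\,d\mu\lesssim\Big(\frac{\mu(A_B)}{\mu(B)}\Big)^{1-1/\tau}J_B.
\]
This gives $\mu(A_B)\ge c\mu(B)$. The set $\{J=0\}$ misses every $A_B$, so it has no density points and is null.

If $B\ne Z$, let $\delta:=\dist(\varphi(\xi),\varphi(Z\setminus B))$. Then $\varphi(B)\supset B(\varphi(\xi),\delta)$ and $\diam\varphi(5B)\le2\rho(5)\delta$. By Ahlfors regularity,
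\[
 (\diam\varphi(5B))^Q\lesssim\mu'(\varphi(B))=\mu(B)J_B\lesssim t^QJ_B.
\]
If $B=Z$, this estimate holds because $(\diam Z')^Q\lesssim\mu'(Z')$. It remains to recall that $J_B\le2J$ on $A_B$.
\end{proof}

\begin{theorem}\label{th:invariance}
Let $0<s<\infty$, $p=Q/s$ and $0<q\le\infty$. Then
\[
 \|f\circ\varphi\|_{\dmp}\lesssim\|f\|_{\dot M^s_{p,q}(Z')}\qquad\text{for all }f\in\dot M^s_{p,q}(Z').
\]
If $q>Q/(Q+s)$, then $f\mapsto f\circ\varphi$ maps $\df^s_{Q/s,q}(Z')$ boundedly into $\df^s_{Q/s,q}(Z)$.
\end{theorem}

\begin{proof}
The second claim follows from the first and Theorem \ref{th:main}. Since $J>0$ almost everywhere, preimages of null sets under $\varphi$ are null, and so $f\circ\varphi$ is measurable. Let $h$ be a Borel majorant of $f$ with $\|h\|_{s,p,q}<\infty$, and put
\[
 H_n(\eta):=\inf\big\{h_j(\varphi(\eta)):\ \varphi(B(\eta,2^{-n}))\subset B(\varphi(\eta),2^{-j})\big\}.
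\]
This sequence is non-increasing in $n$. If $d(\xi,\eta)<2^{-n}$ and $i,j$ are admissible in the infima for $\xi,\eta$ respectively, then $d'(\varphi(\xi),\varphi(\eta))<2^{-\max(i,j)}$, and hence
\[
 |f(\varphi(\xi))-f(\varphi(\eta))|\le h_i(\varphi(\xi))+h_j(\varphi(\eta)).
\]
Thus $H$ is a majorant of $f\circ\varphi$. By the continuity of $\varphi$, every $j$ is admissible at a given point once $n$ is large, so $H_n\to0$ almost everywhere.

Define an integer-valued function $\nu$ by $2^{-\nu-1}\le\Lambda J^{1/Q}<2^{-\nu}$, with $\nu:=0$ where $J=0$, and put
\[
 K_n(\eta):=h_{n+\nu(\eta)}(\varphi(\eta)).
\]
A shift of the index gives $\|(2^{ns}K_n)_n\|_{\ell^q}=2^{-\nu s}\|(2^{js}h_j\circ\varphi)_j\|_{\ell^q}$. Since $2^{-\nu sp}=2^{-\nu Q}\approx J$ almost everywhere, the change of variables in \eqref{eq:RH} yields
\[
 \|K\|_{s,p,q}\approx\|h\|_{s,p,q}.
\]

Now let $B=B(\xi,2^{-n-2})$ and $\eta\in A_B$. Then $B(\eta,2^{-n})\subset5B$, and $\diam\varphi(5B)<2^{-n-\nu(\eta)}$ by Lemma \ref{le:good}. So the index $n+\nu(\eta)$ is admissible, and $H_n(\eta)\le K_n(\eta)$. Fix $0<r<\min(p,q)$. By \eqref{eq:inf},
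\[
 \inf_BH_n\le\inf_{A_B}K_n\lesssim\M_rK_n(\xi).
\]
Lemma \ref{le:chain} and \eqref{eq:FS} now give $\|f\circ\varphi\|_{\dmp}\lesssim\|K\|_{s,p,q}\approx\|h\|_{s,p,q}$. Take the infimum over $h$.
\end{proof}

\section{Complex interpolation}\label{se:interpolation}

We return to a general doubling space $Z$ and use the complex method of \cite[Section 3]{KM} and \cite[Section 7]{KMM}. Given a compatible couple $(Y_0,Y_1)$ of quasi-Banach spaces, a function $F$ on the strip $0\le\operatorname{Re}z\le1$ is \emph{admissible} if it is bounded and continuous into $Y_0+Y_1$ and analytic in the interior, and if $t\mapsto F(j+it)$ is bounded and continuous into $Y_j$ for $j=0,1$. Its quasi-norm $\|F\|$ is the largest of the three corresponding suprema. The space $[Y_0,Y_1]_\theta$ consists of the values $F(\theta)$, with the quotient quasi-norm. We quote from these references that the admissible functions form a complete space. (They assume that $Y_0+Y_1$ is analytically convex. This holds for sums of $r$-convex lattices, such as the sequence spaces below, and it passes to subspaces.)

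\begin{theorem}\label{th:interpolation}
For $j=0,1$ let $0<s_j<1$, $Q/(Q+s_j)<p_j<\infty$ and $Q/(Q+s_j)<q_j\le\infty$, and assume that $q_0<\infty$. Let $0<\theta<1$ and
\[
 s=(1-\theta)s_0+\theta s_1,\qquad\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}.
\]
Then $\big[\df^{s_0}_{p_0,q_0}(Z),\df^{s_1}_{p_1,q_1}(Z)\big]_\theta=\dfp$, with equivalent quasi-norms.
\end{theorem}

We reduce this to sequence spaces. Let $E_n$ be the set of pairs $e=(x,y)\in X_n\times X_{n+1}$ with $x\sim y$, and write $|e|:=n$, $B(e):=B(x)$ and $E:=\bigcup_nE_n$. Let $\J^s_{p,q}$ be the quasi-Banach lattice of all $u\colon E\to\complex$ with
\[
 \|u\|_{\J^s_{p,q}}:=\Big\|\,\big\|\big(2^{|e|s}u(e)\chi_{B(e)}\big)_{e\in E}\big\|_{\ell^q}\Big\|_{L^p}<\infty.
\]
For each $n$ fix a partition of unity $(\psi_x)_{x\in X_n}$ such that $\psi_x\ge0$ vanishes outside $B(x)$ and has Lipschitz constant $\lesssim2^n$. Following \cite[Proposition 6.3]{BSS}, put
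\begin{gather*}
 Sf(x,y):=Pf(y)-Pf(x),\qquad I_nu:=\sum_{(x,y)\in E_n}u(x,y)\psi_x\psi_y,\\
 Ru(\xi)-Ru(\eta):=\sum_{n\in\integer}\big(I_nu(\xi)-I_nu(\eta)\big).
\end{gather*}
The last formula defines $Ru$ modulo constants, provided that the series converges for all $\xi,\eta$ outside a null set.

\begin{proposition}\label{pr:retraction}
Let $0<s<1$, and let $p,q$ be as in Theorem \ref{th:main}. Then the linear maps $S\colon\dfp\to\J^s_{p,q}$ and $R\colon\J^s_{p,q}\to\dfp$ are well defined and bounded, and $RS$ is the identity.
\end{proposition}

\begin{proof}
The boundedness of $S$ follows from (F1). For $u\in\J^s_{p,q}$ let $U_n:=\max_{e\in E_n}|u(e)|\chi_{B(e)}$. If $d(\xi,\eta)<2^{-k}$, then (F1) and the properties of the $\psi_x$ give
\[
 \sum_n|I_nu(\xi)-I_nu(\eta)|\lesssim h_k(\xi)+h_k(\eta),\qquad h_k:=\sum_n\min(1,2^{n-k})U_n.
\]
As $0<s<1$, \eqref{eq:young} shows that $\|h\|_{s,p,q}\lesssim\|U\|_{s,p,q}\le\|u\|_{\J^s_{p,q}}$. So the series converges absolutely outside a null set, and a multiple of $h$ is a majorant of $Ru$. By \eqref{eq:majorant} and Theorem \ref{th:main}, $R$ is bounded.

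For $f\in\dfp$ put $T_n:=\sum_{x\in X_n}Pf(x)\psi_x$. Then $I_nSf=T_{n+1}-T_n$, and $T_n\to f$ at Lebesgue points as $n\to\infty$. For $n\to-\infty$, use (F2) to choose $x_0\in X_n$ with $\xi,\eta\in B(x_0)$. Then
\[
 |T_n(\xi)-T_n(\eta)|=\Big|\sum_{x\in X_n}\big(Pf(x)-Pf(x_0)\big)\big(\psi_x(\xi)-\psi_x(\eta)\big)\Big|\lesssim2^nd(\xi,\eta)D_nf(\xi).
\]
By \eqref{eq:D} this is $O(2^{n(1-s)})$ for almost every $\xi$, and so it tends to $0$. Hence the series for $RSf(\xi)-RSf(\eta)$ telescopes to $f(\xi)-f(\eta)$.
\end{proof}

The next proof is the factorization of \cite[Theorem 8.2]{FJ} and \cite[Proposition 6.1]{BSS}, with a median in place of their decomposition into level sets. One formula then covers all cases. Writing down the analytic family also avoids the general theory of Calder\'on products, for which see \cite{KM} and, with a non-separable endpoint, \cite{EK}.

\begin{proposition}\label{pr:sequences}
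With the exponents of Theorem \ref{th:interpolation}, put $\J_j:=\J^{s_j}_{p_j,q_j}$ and $\J:=\J^s_{p,q}$. Then $[\J_0,\J_1]_\theta=\J$, with equivalent quasi-norms.
\end{proposition}

\begin{proof}
Fix $0<r<\min(p_0,p_1,q_0,q_1)$. Let $F$ be admissible. Each coordinate $z\mapsto F(z)(e)$ is a bounded analytic function. The subharmonicity of its log-modulus and Jensen's inequality give
\[
 |F(\theta)|\le v_0^{1-\theta}v_1^\theta,\qquad v_j(e):=\Big(\int_{\mathbb R}|F(j+it)(e)|^r\,d\omega_j(t)\Big)^{1/r},
\]
where the probability measure $\omega_j$ is the normalized harmonic measure at $\theta$ of the line $\operatorname{Re}z=j$. Minkowski's inequality in $L^{p_j/r}(\ell^{q_j/r})$ gives $\|v_j\|_{\J_j}\le\|F\|$. Hence $\|F(\theta)\|_\J\le\|F\|$ by H\"older's inequality.

Conversely, suppose first that $u$ has finite support and $\|u\|_\J=1$. Put
\[
 a_e:=2^{|e|s}|u(e)|,\qquad G:=\|(a_e\chi_{B(e)})_e\|_{\ell^q},
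\]
so that $\|G\|_{L^p}=1$. For $e$ in the support of $u$ let $\gamma_e>0$ be a median of $G$ on $B(e)$; thus each of the inequalities $G\ge\gamma_e$ and $G\le\gamma_e$ holds on at least half of $B(e)$. Let $s(z)$, $1/p(z)$, $1/q(z)$ be given by the formulas of Theorem \ref{th:interpolation} with $z$ in place of $\theta$. Define
\[
 u_z(e):=\frac{u(e)}{|u(e)|}\,2^{-|e|s(z)}\,a_e^{q/q(z)}\,\gamma_e^{p/p(z)-q/q(z)}
\]
on the support of $u$, and $u_z(e):=0$ elsewhere. The function $z\mapsto u_z$ is entire and bounded on the strip, it takes values in a finite-dimensional space, and $u_\theta=u$.

Let $\operatorname{Re}z=j$ and $\beta:=p/p_j-q/q_j$. For $e$ in the support of $u$, let $g_e:=a_e^{q/q_j}G^\beta$ on $B(e)$ and $g_e:=0$ elsewhere. Whatever the sign of $\beta$, we have $\gamma_e^\beta\le G^\beta$ on at least half of $B(e)$. So \eqref{eq:inf} gives
\[
 2^{|e|s_j}|u_z(e)|\chi_{B(e)}=a_e^{q/q_j}\gamma_e^\beta\chi_{B(e)}\lesssim\M_rg_e.
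\]
Moreover $\|(g_e)_e\|_{\ell^{q_j}}=G^{p/p_j}$, also when $q_j=\infty$. By \eqref{eq:FS}, $\|u_z\|_{\J_j}\lesssim1$. Since $|u_z|\le|u_0|+|u_1|$ throughout the strip, $z\mapsto u_z$ is admissible with quasi-norm $\lesssim1$.

As $p,q<\infty$, dominated convergence allows us to write any $u\in\J$ as $\sum_{i\ge0}u^{(i)}$, where $u^{(i)}$ has finite support and $\|u^{(i)}\|_\J\le2^{-i}\|u\|_\J$. The corresponding admissible functions have geometrically decreasing quasi-norm bounds. By completeness they sum to an admissible $F$ with $F(\theta)=u$ and $\|F\|\lesssim\|u\|_\J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:interpolation}]
Write $Y_j:=\df^{s_j}_{p_j,q_j}(Z)$. The formulas for $R$ and $S$ do not involve the exponents, so $RS$ is the identity on $Y_0+Y_1$. By Proposition \ref{pr:retraction}, $S$ identifies $Y_j$ with a complemented subspace of $\J_j$. In particular, $(Y_0,Y_1)$ is a compatible couple of quasi-Banach spaces. Composition with $S$ or $R$ preserves admissibility and is bounded. Hence, by Proposition \ref{pr:sequences},
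\[
 S\colon[Y_0,Y_1]_\theta\to\J\qquad\text{and}\qquad R\colon\J\to[Y_0,Y_1]_\theta
\]
are bounded. The conditions $1/p,1/q<1+s/Q$ are preserved under convex combinations, so Proposition \ref{pr:retraction} gives the same two mapping properties with $\dfp$ in place of $[Y_0,Y_1]_\theta$. Writing $f=R(Sf)$, we see that each of these two spaces embeds continuously into the other.
\end{proof}

\end{document}
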